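# Exact high-density melting temperatures of soft core bosons and boltzmannons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Bose exchange stabilizes the cluster phase of soft core particles at high density, and we determine by how much. We treat the full many-body Hamiltonian, take the thermodynamic limit first, and identify the cluster phase by a macroscopic density modulation. Let $\rho$ be the density, $V_0$ the core height and $\alpha=V_0\rho$. For a weak core, bosons melt asymptotically at $2\pi\rho(1-\alpha_c/\alpha)/\ln(1/V_0)$ in two dimensions, and at $T_{\rm BEC}(1-\alpha_c/\alpha)^{2/d}$ in $d\ge3$. Here $\alpha_c$ is the ground state threshold. Distinguishable particles melt at a temperature of order $\alpha$, so the ratio of the two melting temperatures diverges. In two dimensions, exchange also strictly raises the high-density melting temperature for every fixed $V_0$, however large.

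## 1. Introduction

Whether indistinguishability helps or hinders freezing depends on the interaction. For particles with a hard core, Bose exchange favours the fluid [1]. Cinti, Boninsegni and Pohl [2] found the reverse for a soft core. In their simulations, the cluster crystal of bosons survives to a higher temperature than that of distinguishable particles ("boltzmannons"). They studied up to 800 particles in two dimensions, and drew both phase diagrams in terms of $\alpha=V_0\rho$ and $t=T/\rho$.

Later work has refined the numerical picture. Peotta *et al* [3] combined Hartree–Fock theory with larger simulations of bosonic soft disks at one density. The greater fragility of boltzmannon clusters has also been seen in spherical traps [4].

On the rigorous side, Lewin and Nam [5] proved that the zero-temperature Gross–Pitaevskii functional has a clustering threshold. Many-body free energy asymptotics are known at positive temperature for dilute gases [6], and for mean-field gases in a fixed box with a positive definite interaction [7]. Clusters do not form in those settings. To our knowledge, the effect found in [2] has not been proved, and its dependence on density has not been determined.

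We do both in the limit $\rho\to\infty$. By melting we mean the loss of the macroscopic density modulation; we do not determine how the clusters are arranged at long distances. The melting temperatures are as follows, with positive constants $\alpha_c$, $\tau_c$ and $\tau_-(\alpha)$ defined below.

| Regime | Bosons | Boltzmannons |
|---|---|---|
| $d=2$, $\alpha_c<\alpha\ll\rho$ | $2\pi\rho\,(1-\alpha_c/\alpha)/\ln(1/V_0)$ | between $\tau_-(\alpha)\alpha$ and $\tau_c\alpha$ |
| $d\ge3$, $\alpha_c<\alpha\ll\rho^{2/d}$ | $T_{\rm BEC}(1-\alpha_c/\alpha)^{2/d}$ | between $\tau_-(\alpha)\alpha$ and $\tau_c\alpha$ |
| $d=2$, any fixed $V_0$ | $t_B\rho$, with $t_B>\tau_cV_0$ | $\tau_cV_0\rho$ |

Section 2 defines the model and the phases. Section 3 derives the free energies, and section 4 obtains the phase boundaries from them. Section 5 discusses the mechanism and the scope of the results.

## 2. Model

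We place $N=\rho L^d$ particles on a torus of side $L\ge1$ in dimension $d\ge2$. In units where $\hbar$, $k_B$, the mass and the core radius equal one,

$$H=-\frac12\sum_i\nabla_i^2+V,\qquad V=\frac\alpha\rho\sum_{i<j}w_L(x_i-x_j),\tag{1}$$

where $w_L$ is the periodization of $w$. We assume that $w$ is even and continuous, with

$$0<w(x)\le C(1+|x|)^{-d-3},\qquad|\hat w(k)|\le C(1+|k|)^{-d-1},$$

and that $\hat w(k)=\int w\,e^{-ikx}dx$ is negative somewhere.

The Rydberg potential $w=1/(1+r^6)$ of [2] qualifies for $d=2,3$. Its transform changes sign because $\int k^2\hat w\,dk$ is proportional to $\nabla^2w(0)=0$.

We consider sequences of positive parameters $(\rho,\alpha,T)$ with $\rho\to\infty$, and write $\beta=1/T$. **The limit $L\to\infty$ is always taken first.** Thus $x\simeq y$ means that $\limsup_{L\to\infty}|x-y|\to0$ along the sequence. The symbols $o(\cdot)$, $\liminf$ and $\limsup$ have the same iterated meaning.

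Write $\operatorname{av}$ for the spatial average. For a density or measure $m$, let $m_k=\operatorname{av}(e^{-ikx}m)$ and

$$B(m)=L^{-d}\iint w_L(x-y)\,m(dx)\,m(dy),\qquad W(m)=-\frac12\sum_{k\ne0}\hat w(k)|m_k|^2 .$$

Then $B(m)/2=\hat w(0)m_0^2/2-W(m)$. A subscript $h$ means that $w$ is replaced by $h$. For a configuration $X$ of $N$ points, the measure $\mu_X=\rho^{-1}\sum_i\delta_{x_i}$ has mean one, and

$$\frac{V(X)}{N\alpha}=\frac12B(\mu_X)-\frac{w_L(0)}{2\rho}.\tag{2}$$

**Phases.** In terms of the structure factor $S(k)$ and the pair correlation function $g$ of the Gibbs state, define

$$O_h=\langle W_h(\mu_X)\rangle=-\frac1{2N}\sum_{k\neq0}\hat h(k)S(k)\simeq\frac12\int h_L\,(1-g)\,dx .$$

The system is *clustered* if $\liminf O_w>0$. The structure factor then has total weight of order $N$ in the band where $\hat w<0$, so relative density modulations are of order one.

The system is *uniform* if $O_h\simeq0$ for $h=w$ and for every even $h\in C_c^\infty$. Then $g\to1$ as a distribution, which excludes any Bragg peak of nonvanishing weight.

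**Thresholds.** A *profile* is a function $n\ge0$ of mean one on a torus of any size. Set

$$K(n)=\tfrac12\operatorname{av}|\nabla\sqrt n|^2,\qquad I(n)=\operatorname{av}(n\ln n),$$

$$\frac1{\alpha_c}=\sup_n\frac{W(n)}{K(n)},\qquad\tau_c=\sup_n\frac{W(n)}{I(n)},\qquad\tau_-(\alpha)=\sup_n\frac{W(n)-K(n)/\alpha}{I(n)},\tag{3}$$

with suprema over nonconstant profiles.

The constant $\alpha_c$ is the Gross–Pitaevskii threshold [5, 8], and $\tau_c\alpha$ is the classical mean-field freezing temperature [9]. Both allow for phase coexistence, since the torus is arbitrary. The function $\tau_-$ is positive for $\alpha>\alpha_c$ and increases to $\tau_-(\infty)=\tau_c$.

## 3. Methodology

For either statistics, let $F$ be the canonical free energy and $F^{\rm id}$ its value for $V=0$. We compute

$$\Phi=\frac{F-F^{\rm id}}{N\alpha}-\frac{\hat w(0)}2 .$$

Subscripts $B$ and $D$ denote bosons and distinguishable particles.

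### 3.1. Preliminary estimates

**Lemma 1.** *If $\limsup\Phi(w)<0$, the system is clustered. If, for each test function $h$ above, $\Phi(w+\varepsilon h)\simeq0$ for all small $|\varepsilon|$, it is uniform.*

*Proof.* Use the Gibbs state as a trial state for the interactions $0$ and $w+\varepsilon h$. By (2),

$$O_w\ge-\Phi(w)-C/\rho,\qquad\Phi(w+\varepsilon h)\le\Phi(w)-\varepsilon O_h+C_h/\rho .$$

Take both signs of $\varepsilon$ in the second inequality. ∎

**Lemma 2.** *Let $\mathcal C$ be $K$, $I$, or any functional bounded below by $c\operatorname{av}(\sqrt n-1)^2$ with $c>0$. Then $\kappa(w)=\sup W/\mathcal C$ is finite, and $\limsup_{\varepsilon\to0}\kappa(w+\varepsilon h)\le\kappa(w)$. Moreover $0<\alpha_c,\tau_c<\infty$.*

*Proof.* Put $u=\sqrt n$. For any nonnegative potential, the identity $(a^2-1)(b^2-1)=(ab-1)^2-(a-b)^2$ gives

$$2W(n)\le\int w(y)\operatorname{av}\,[u(\cdot+y)-u]^2\,dy .$$

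Hence $W\le K\int|y|^2w$, and also $W\le2\hat w(0)\operatorname{av}(u-1)^2\le2\hat w(0)I$. This proves finiteness.

Next choose $c'$ with $|h|\le c'w$, and write $w+\varepsilon h=(1-c'|\varepsilon|)w+|\varepsilon|(c'w\pm h)$. The second claim follows because $\kappa$ is sublinear and $\kappa(c'w\pm h)$ is finite.

Finally, $n=1+\frac12\cos kx$ has $W>0$ when $\hat w(k)<0$. ∎

Smooth positive profiles suffice in all our variational problems. Indeed, mollifying a profile and mixing it with the constant does not increase a convex cost such as $K$ or $I$, while $W$ is continuous in $L^1$. A smooth profile can be fitted to a large torus by periodic repetition and a dilation tending to one. The changes in $K$, $I$ and $W$ vanish as $L\to\infty$.

We also need to compare kernels. For every positive measure $m$,

$$|B_h(m)|\le C\|h\|_*B(m),\qquad\|h\|_*=\int\sup_{|y|\le2\sqrt d}|h(x+y)|\,dx .\tag{4}$$

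To see this, divide the torus into cubes $\Lambda_j$ of side between $1/2$ and $1$. The inequality $2ab\le a^2+b^2$ gives $|B_h(m)|\le C\|h\|_*L^{-d}\sum_jm(\Lambda_j)^2$. Positivity of $w$ gives $L^{-d}\sum_jm(\Lambda_j)^2\le CB(m)$.

### 3.2. Distinguishable particles

Let $\gamma_0$ be the normalized Gibbs state of one free particle, and let $D(\cdot\|\cdot)$ denote relative entropy. For a one-particle state $\gamma$, put $n_\gamma(x)=L^d\gamma(x,x)$. The Hartree free energy

$$\mathcal H_L=\inf_\gamma\Big\{\frac T\alpha D(\gamma\|\gamma_0)-W(n_\gamma)\Big\}$$

does not depend on $\rho$.

**Proposition 1.** *For $\rho\ge16$ and all $L,\alpha,T$,*

$$\mathcal H_L-C\rho^{-1/2}\le\Phi_D\le\mathcal H_L .\tag{5}$$

*With infima over profiles on the same torus,*

$$\inf_n\Big\{\frac T\alpha I-W\Big\}\le\mathcal H_L\le\inf_n\Big\{\frac K\alpha+\frac T\alpha I-W\Big\}.\tag{6}$$

*Proof.* The trial state $\gamma^{\otimes N}$ gives the upper bound in (5).

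For the lower bound we split the particles into two groups, in the spirit of [10]. In the Gibbs state $\Gamma$, measure the positions $Y$ of $N_2=\lceil N/\sqrt\rho\,\rceil$ particles. Let $\gamma_Y$ be the conditional one-particle state of the other $N_1=N-N_2\ge N_2$ particles, and let $n^Y$ be its profile. Monotonicity and superadditivity of relative entropy give

$$D(\Gamma\|\gamma_0^{\otimes N})\ge N_1\,\mathbb E\,D(\gamma_Y\|\gamma_0).$$

Let $c_k=\langle e^{ik(x_1-x_2)}\rangle$, and let $\xi_1,\xi_2$ be the averages of $e^{-ikx_i}$ over the two groups. Permutation invariance gives

$$\mathbb E|\xi_1|^2=c_k+\frac{1-c_k}{N_1},\qquad\mathbb E|\xi_1-\xi_2|^2=(1-c_k)\Big(\frac1{N_1}+\frac1{N_2}\Big).$$

The coefficient $n^Y_k=\mathbb E[\xi_1|Y]$ is the best mean-square predictor of $\xi_1$ given $Y$. Therefore

$$0\le\mathbb E|\xi_1|^2-\mathbb E|n^Y_k|^2\le\mathbb E|\xi_1-\xi_2|^2,$$

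and so $\big|c_k-\mathbb E|n^Y_k|^2\big|\le2/N_2$. Since $\sum_k|\hat w(k)|\le CL^d$ and $B\ge0$,

$$\frac{\langle V\rangle}{N\alpha}=\frac{N-1}{2N}\sum_k\hat w(k)c_k\ge\frac{N_1}{2N}\,\mathbb E\,B(n^Y)-C\rho^{-1/2}.$$

Now $F-F^{\rm id}=TD(\Gamma\|\gamma_0^{\otimes N})+\langle V\rangle$, so

$$\Phi_D+\frac{\hat w(0)}2\ge\frac{N_1}N\Big(\mathcal H_L+\frac{\hat w(0)}2\Big)-C\rho^{-1/2}.$$

The bracket lies in $[0,\hat w(0)/2]$, which proves (5).

A position measurement gives $D(\gamma\|\gamma_0)\ge I(n_\gamma)$, and hence the lower bound in (6).

For the upper bound in (6), take $\gamma=\sqrt n\,\gamma_0\sqrt n$ with $n$ smooth and positive. Its profile is $n$, and its kinetic energy exceeds that of $\gamma_0$ by $K(n)$. The Lieb–Thirring trace inequality [11] states that $\operatorname{Tr}\gamma^r\le\operatorname{Tr}(n^r\gamma_0^r)$ for $r\ge1$. Equality holds at $r=1$. Taking the right derivative there gives $\operatorname{Tr}\gamma\ln\gamma\le I(n)+\operatorname{Tr}\gamma_0\ln\gamma_0$. Thus $TD(\gamma\|\gamma_0)\le K(n)+TI(n)$. ∎

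### 3.3. Bosons with a weak core

The density of the ideal Bose gas at chemical potential $-\eta$ is

$$\rho_\eta(T)=\int\frac{d^dk}{(2\pi)^d}\,\frac1{e^{\beta(k^2/2+\eta)}-1}.$$

Define a thermal fraction $\theta$, its complement $\nu$, and a Gross–Pitaevskii energy $G$ by

$$\theta=\min\Big\{1,\frac{\rho_\alpha(T)}\rho\Big\},\qquad\nu=1-\theta,\qquad G(\alpha,\nu)=\inf_n\Big\{\frac\nu\alpha K(n)-\nu^2W(n)\Big\}.\tag{7}$$

By (3), $G=0$ if $\alpha\nu\le\alpha_c$, and $G<0$ otherwise.

Only profiles with $0\le W\le\hat w(0)/2$ matter in this infimum. Hence $G=\nu\inf\{K/\alpha-\nu W\}$ is Lipschitz in $\nu\in[0,2]$, uniformly in $\alpha$. For the same reason,

$$G\big(\alpha/(1-\varepsilon),\nu\big)\ge G(\alpha,\nu)-C\varepsilon .\tag{8}$$

**Proposition 2.** *Suppose that $\alpha$ is bounded away from zero and $\alpha/\rho^{2/d}\to0$. Then, for arbitrary temperatures,*

$$\Phi_B\simeq G(\alpha,\nu).\tag{9}$$

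The proof takes the rest of this subsection. Choose $\eta\ge\alpha$ with $\rho_\eta=\theta\rho$. Either $\eta=\alpha$ or $\nu=0$, so $\eta\nu=\alpha\nu$. Put

$$b_k=\frac1{e^{\beta(k^2/2+\eta)}-1},\qquad\Omega_\eta=-T\sum_k\ln(1+b_k),\qquad F_*=\Omega_\eta-\eta\theta N .$$

We show that

$$\frac{F-F_*}{N\alpha}\simeq e_*:=\frac{\hat w(0)}2+G(\alpha,\nu).\tag{10}$$

The argument also covers $w=0$, where $e_*=0$ and Lemma 3 below is trivial. Subtracting the two results gives (9).

By passing to subsequences, we may assume one of three cases.

- **(i)** $T/\alpha$ is bounded. Then $\rho_\alpha\le C\alpha^{d/2}$, so $\theta\to0$ and eventually $\eta=\alpha$.
- **(ii)** $T/\alpha\to\infty$ and $\eta/\alpha$ is bounded.
- **(iii)** $T/\alpha\to\infty$ and $\eta/\alpha\to\infty$. Then eventually $\theta=1$.

In cases (i) and (ii),

$$T\alpha^{d/2-1}=o(\rho).\tag{11}$$

This is immediate in (i). In (ii), use $\rho\ge\alpha^{d/2}\rho_{\eta/\alpha}(T/\alpha)$. For fixed $c$ and $d\ge2$, we have $\rho_c(s)/s\to\infty$ as $s\to\infty$, because $\int d^dk/(k^2/2+c)$ diverges.

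In all three cases,

$$b_0=\max_kb_k=o(\rho).\tag{12}$$

In (i) and (ii), this follows from $b_0\le T/\alpha$ and (11). In (iii), we have $b_k\ge b_0/(1+e)$ for $k^2/2\le\min(\eta,T)$. Hence $\rho\ge c\,b_0\min(\eta,T)^{d/2}$, and the last factor diverges.

#### Upper bound

Fix $(\rho,\alpha,T)$, a number $\eta'>\eta$, and a profile $n=u^2$ with $u$ a positive trigonometric polynomial. After fitting to the torus, $u$ contains a number of plane waves independent of $L$.

Fill every other plane wave with an independent geometric occupation number, as in the ideal gas at chemical potential $-\eta'$. Call the total $N_T$. As $L\to\infty$, $N_T/N$ converges in probability to $\theta'=\rho_{\eta'}/\rho<1$. Condition on $N_T\le N$, an event of probability $p_L\to1$. Put the remaining $N-N_T$ particles in the orbital $L^{-d/2}u$.

The result is a mixture of orthonormal $N$-boson states. Its kinetic energy minus $T$ times its entropy is

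$$\Omega_{\eta'}-\eta'\,\mathbb EN_T-T\ln p_L+(N-\mathbb EN_T)K(n)+O(1)\qquad(L\to\infty).$$

In a state with occupations $m_i$ of orthonormal orbitals $e_i$, the interaction energy is at most the direct term plus the exchange terms with $i\ne j$. The expected direct term, divided by $N\alpha$, tends to $\hat w(0)/2-(1-\theta')^2W(n)$. The exchange terms are

$$\frac\alpha{2\rho}\sum_{i\ne j}m_im_jX_{ij},\qquad X_{ij}=L^{-d}\sum_k\hat w(k)\,|\langle e_i,e^{ikx}e_j\rangle|^2 .$$

Bessel's inequality gives $\sum_j|X_{ij}|\le C$. Each pair contains a thermal orbital, whose unconditioned mean occupation is at most $b_0$. Bound the occupation of $u$ by $N$, remove the conditioning at the cost of a factor $1/p_L$, and use independence. The expected exchange energy is then at most $CN\alpha b_0/\rho$, with $C$ independent of $u$.

Let $L\to\infty$, then $\eta'\downarrow\eta$, and optimize over $u$. By (12), this proves the upper bound in (10).

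#### Lower bound

The grand canonical ideal gas is a Gaussian mixture of coherent states. Its particle positions can therefore be sampled in two steps [12]. First draw

$$\varphi=L^{-d/2}\sum_k\varphi_ke^{ikx},$$

where the $\varphi_k$ are independent centred complex Gaussians with $\mathbb E|\varphi_k|^2=b_k$. Then draw a Poisson process $X$ of intensity $|\varphi|^2$. Large deviations of this process without interaction were studied in [13].

The Golden–Thompson inequality, $\operatorname{Tr}e^{A_1+A_2}\le\operatorname{Tr}e^{A_1}e^{A_2}$, gives

$$F\ge\Omega_\eta-\eta N-T\ln\mathbb E\big[\mathbf 1_{|X|=N}\,e^{-\beta V(X)}\big].\tag{13}$$

We compare $X$ with a flat background plus a condensate. Divide the torus into $J$ equal cubes $\Lambda_j$ of side between $\delta/2$ and $\delta$, and set

$$\Delta(X,u)=L^{-d}\sum_j\Big|\int_{\Lambda_j}(\mu_X-\theta-|u|^2)\Big| .$$

If $|X|=N$, then

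$$\big|\operatorname{av}|u|^2-\nu\big|\le\Delta .\tag{14}$$

The next lemma bounds the interaction with an error that is only linear in $\Delta$, uniformly in the volume.

**Lemma 3.** *For each $\varepsilon>0$ there are $\delta>0$ and $A<\infty$, depending only on $\varepsilon$ and $w$, such that*

$$\frac1{2\alpha}\operatorname{av}|\nabla u|^2+\frac12B(\mu_X)+A\,\Delta(X,u)\ge\frac{\hat w(0)}2+G(\alpha,\nu)-\varepsilon$$

*for all $\alpha>0$, $\theta\in[0,1]$, smooth complex $u$, and configurations with $|X|=N$.*

*Proof.* Take $A\ge\hat w(0)$. We may assume $B(\mu_X)\le\hat w(0)$ and $\Delta\le\hat w(0)/(2A)$, since otherwise the claim is trivial. Then $\operatorname{av}|u|^2\le2$ by (14).

Let $\chi$ be a smooth even probability density supported in a ball of radius $r$, and put $p=\chi*\mu_X$. Apply (4) to the kernels $\chi*\chi*w-w$ and $\chi*\chi$. This gives

$$B(p)\le B(\mu_X)+\omega_r,\qquad\operatorname{av}p^2\le C_r,$$

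where $\omega_r\to0$ as $r\to0$.

Put $q=\chi*|u|^2$. The signed measure $\mu_X-\theta-|u|^2$ has total variation at most $4L^d$. Replacing it by its averages over the cubes moves mass by at most $\sqrt d\,\delta$. Hence

$$\operatorname{av}|p-\theta-q|\le\Delta':=\Delta+4\sqrt d\,\delta\,\|\nabla\chi\|_1 .$$

Now truncate at a level $M$. Let $\tilde q=\min(q,M)$ and $\tilde\nu=\operatorname{av}\tilde q$. Since $\operatorname{av}(p-M)_+\le C_r/M$,

$$|\tilde\nu-\nu|\le C_r/M+2\Delta' .$$

The density $m=\theta+\tilde q$ satisfies $m\le M+1$ and $\operatorname{av}(m-p)_+\le\Delta'$. Because $w\ge0$,

$$B(m)\le B(\min(m,p))+2(M+1)\hat w(0)\Delta'\le B(p)+2(M+1)\hat w(0)\Delta' .$$

The Cauchy–Schwarz inequality gives $|\nabla\sqrt q|^2\le\chi*|\nabla u|^2$. Truncation does not increase the gradient, so $\operatorname{av}|\nabla\sqrt{\tilde q}|^2\le\operatorname{av}|\nabla u|^2$.

Finally, use the profile $\tilde q/\tilde\nu$ in (7). This yields

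$$\frac1{2\alpha}\operatorname{av}|\nabla\sqrt{\tilde q}|^2+\frac12B(m)\ge\frac{\hat w(0)}2(\theta+\tilde\nu)^2+G(\alpha,\tilde\nu),$$

which also holds if $\tilde\nu=0$. The right side is Lipschitz in $\tilde\nu$. All errors are made small by choosing first $r$ small, then $M$ large, then $\delta$ small and $A$ large. ∎

**Lemma 4.** *Fix $u$ and let $\varphi=\sqrt\rho\,u+\psi$. Here $\psi$ is a centred complex Gaussian field with translation-invariant covariance $\gamma$, and $\operatorname{Tr}\gamma=\theta_1N$. Let $X$ be Poisson with intensity $|\varphi|^2$. If $a>0$ and $a(1+\|\gamma\|)\le1/4$, then*

$$\ln\mathbb E\,e^{aN\Delta}\le J\ln2+aN|\theta_1-\theta|+8a^2(1+\|\gamma\|)\,N\big(\theta_1+\operatorname{av}|u|^2\big).$$

*Proof.* The quantity $N\Delta$ is the maximum of

$$\sum_{x\in X}s(x)-\rho\int s\,(\theta+|u|^2)$$

over the $2^J$ functions $s=\pm1$ that are constant on each cube.

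Fix $s$, and put $z=e^{as}-1$ and $Z=\gamma^{1/2}z\gamma^{1/2}$. Then $|z|\le2a$ and $\|Z\|\le1/2$. The Poisson and Gaussian integrals give

$$\ln\mathbb E\,e^{a\sum_{x\in X}s(x)}=-\operatorname{Tr}\ln(1-Z)+\rho\langle u,zu\rangle+\rho\langle\gamma^{1/2}zu,(1-Z)^{-1}\gamma^{1/2}zu\rangle .$$

The first term is at most $\operatorname{Tr}Z+\operatorname{Tr}Z^2\le\rho\theta_1\int z+4a^2\|\gamma\|\theta_1N$. The last term is at most $8a^2\|\gamma\|N\operatorname{av}|u|^2$. Now use $z\le as+a^2$ and sum over $s$. ∎

We now treat the three cases, with $\varepsilon\in(0,1/2)$ fixed.

*Case (ii).* Let $\sqrt\rho\,u$ be the part of $\varphi$ with $k^2/2\le R\alpha$, and let $\psi$ be the rest. The number of low modes is $J'\le C_R\alpha^{d/2}L^d$. Each has mean occupation at most $T/\alpha$, so (11) gives $\theta_1\simeq\theta$. Also $\|\gamma\|\le T/(R\alpha)$.

Apply Lemma 3 with $\alpha/(1-\varepsilon)$ in place of $\alpha$, and use (2) and (8). Then add the inequality $0\ge(1-2\varepsilon)(\nu-\operatorname{av}|u|^2-\Delta)$, which follows from (14). For $|X|=N$ and large $\rho$,

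$$\frac V{N\alpha}\ge e_*+\nu-C\varepsilon-\frac{1-\varepsilon}{2\alpha}\operatorname{av}|\nabla u|^2-(1-2\varepsilon)\operatorname{av}|u|^2-(A+1)\Delta .$$

Insert this in (13) and drop the indicator. Conditionally on $u$, apply Lemma 4 with $a=(A+1)\beta\alpha$. Fix $R$ so large that eventually $8(A+1)^2(\beta\alpha+1/R)\le\varepsilon$. The last term in Lemma 4 is then at most $\varepsilon\beta\alpha N(\theta_1+\operatorname{av}|u|^2)$. Therefore

$$\mathbb E\big[\mathbf 1_{|X|=N}e^{-\beta V}\big]\le2^Je^{-\beta\alpha N(e_*+\nu-C\varepsilon)}\;\mathbb E\exp\Big[(1-\varepsilon)\beta\sum_{k^2/2\le R\alpha}\big(\tfrac12k^2+\alpha\big)|\varphi_k|^2\Big].$$

Since $b_k\le T/(k^2/2+\alpha)$, the remaining expectation is at most $\varepsilon^{-J'}$. Using $\eta\nu=\alpha\nu$, we obtain

$$F\ge F_*+N\alpha(e_*-C\varepsilon)-T\big[J\ln2+J'\ln(1/\varepsilon)\big].$$

The last term is $o(N\alpha)$ by (11). Letting $\varepsilon\to0$ gives the lower bound in (10).

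*Case (iii).* Take $u=0$ and $\psi=\varphi$, so that $\theta_1\simeq\theta=1$ and $\|\gamma\|=b_0$. Set

$$\lambda=\max\big\{\beta\alpha,\ [\rho(1+b_0)]^{-1/2}\big\}.$$

By (12) and $b_0\le T/\eta$, we have $\lambda\rho\to\infty$ and $\lambda(1+b_0)\to0$. Jensen's inequality and Lemma 4 give

$$\frac1{\beta\alpha}\ln\mathbb E\,e^{\beta\alpha AN\Delta}\le\frac1\lambda\ln\mathbb E\,e^{\lambda AN\Delta}=o(N).$$

Together with (2), (13) and Lemma 3, this proves the lower bound.

*Case (i).* Put $T'=\alpha(\rho/\alpha^{d/2})^{1/(d+2)}$, which eventually exceeds $T$. In the thermodynamic limit, at either temperature, both $|\Omega_\alpha|/L^d$ and $\alpha\rho_\alpha$ are at most $CT'^{\,1+d/2}=o(\alpha\rho)$. Thus $\nu\to1$ and $F_*=o(N\alpha)$ at both temperatures.

The sequence with temperature $T'$ belongs to case (ii), and $F(T)\ge F(T')$. This completes the proof of Proposition 2. ∎

### 3.4. Bosons with a fixed core in two dimensions

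Now let $d=2$, and fix $V_0=\alpha/\rho$ and $t=T/\rho$. At density $s\rho$, the ideal Bose gas has free energy density $\rho^2f_t(s)$, where

$$f_t(0)=0,\qquad f_t'(s)=t\ln(1-e^{-2\pi s/t}),\qquad f_t''(s)=\frac{2\pi}{e^{2\pi s/t}-1}.$$

Define

$$j_t(s)=f_t(s)-f_t(1)-f_t'(1)(s-1),\qquad I_t(n)=\operatorname{av}j_t(n).$$

Rescaling lengths by $\sqrt\rho$ turns this regime into a Kac limit. We use the cell method of Lebowitz, Penrose, Lieb and Gates [14].

**Proposition 3.** *In this regime, $\Phi_B\simeq\inf_n\{I_t(n)/V_0-W(n)\}$.*

*Proof.* Divide the torus into $J$ squares of side $\ell\in[\delta/2,\delta]$. The occupation numbers $N_j$ define a step profile $n=N_j/(\rho\ell^2)$. Apply (4) to the kernel $\sup_{|y|\le3\delta}|w(x+y)-w(x)|$. This gives

$$|B(n)-B(\mu_X)|\le\omega_\delta B(\mu_X),\qquad\omega_\delta\to0\ \text{ as }\delta\to0 .\tag{15}$$

For the lower bound, insert Neumann walls between the squares. Let $p(\mu)$ be the ideal gas pressure. For $\mu\le-\varepsilon T$, the grand partition function of one ideal square obeys

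$$\ln\Xi(\mu)\le\beta\ell^2p(\mu)+C_\varepsilon(1+\ell\sqrt T).$$

Here the sum over momenta off the axes is bounded by the integral, and the axes give the error term. Since $p$ is increasing, restricting its Legendre transform to $\mu\le-\varepsilon T$ costs at most $\varepsilon T$ per particle. The canonical free energy of the ideal square is therefore at least

$$\ell^2\rho^2f_t\big(N_j/\rho\ell^2\big)-\varepsilon TN_j-C_\varepsilon T(1+\ell\sqrt T).$$

There are at most $[e(1+N/J)]^J$ choices of $(N_j)$. Summing over them and using (2) and (15), we find

$$\frac F{N\alpha}\ge\frac{f_t(1)}{V_0}+\inf_n\Big\{\frac{I_t(n)}{V_0}+\frac{1-\omega_\delta}2B(n)\Big\}-\frac{\varepsilon t}{V_0}-o(1).$$

Since $I_t\ge0$, removing $\omega_\delta$ changes the infimum by at most $\omega_\delta\hat w(0)/2$.

For the upper bound, fix a smooth positive profile $n$ and insert Dirichlet walls. Choose integers $N_j$ with sum $N$, each within one of $\rho\int_{\Lambda_j}n$. After rescaling, each square has side $\ell\sqrt\rho\to\infty$ and temperature $t$. Its ideal free energy density converges to $f_t$, uniformly on compact ranges of positive density [15]. Equation (15) controls the interaction.

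Finally, $F^{\rm id}/(N\alpha)\simeq f_t(1)/V_0$. Let $\delta,\varepsilon\to0$. ∎

## 4. Results

We begin with the system without exchange.

**Theorem 1.** *Let $\rho\to\infty$. Boltzmannons are uniform if $\liminf T/\alpha>\tau_c$. They are clustered if $\alpha\to\alpha_\infty\in(\alpha_c,\infty]$ and $\limsup T/\alpha<\tau_-(\alpha_\infty)$.*

*Proof.* In the first case, (3) and (6) give $\mathcal H_L=0$. By Lemma 2, the same holds for $w+\varepsilon h$ when $|\varepsilon|$ is small. In the second case, a fixed smooth profile makes the upper bound in (6) negative and bounded away from zero. In both cases, apply (5) and Lemma 1. ∎

At fixed $\alpha$, the boltzmannon melting temperature thus stays bounded as the density grows. The Bose melting temperature does not.

**Theorem 2.** *Let $\rho\to\infty$, $\alpha/\rho^{2/d}\to0$ and $\alpha\to\alpha_\infty\in(0,\infty]$. If $\alpha_\infty<\alpha_c$, bosons are uniform at all temperatures. If $\alpha_\infty>\alpha_c$, put*

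$$T_B=\begin{cases}\dfrac{2\pi\rho}{\ln(\rho/\alpha)}\Big(1-\dfrac{\alpha_c}\alpha\Big),&d=2,\\[3mm]2\pi\Big[\dfrac\rho{\zeta(d/2)}\Big(1-\dfrac{\alpha_c}\alpha\Big)\Big]^{2/d},&d\ge3.\end{cases}\tag{16}$$

*Then bosons are clustered if $\limsup T/T_B<1$, and uniform if $\liminf T/T_B>1$.*

*Proof.* We have

$$\rho_\alpha(T)=\Big(\frac T{2\pi}\Big)^{d/2}\sum_{l\ge1}l^{-d/2}e^{-l\alpha/T}.$$

For $d=2$ this equals $-(T/2\pi)\ln(1-e^{-\alpha/T})$, and $\ln(T_B/\alpha)\sim\ln(\rho/\alpha)$. For $d\ge3$, the sum tends to $\zeta(d/2)$ as $\alpha/T\to0$. In both cases, for fixed $s>0$,

$$\rho_\alpha(sT_B)/\rho\to s^{d/2}\,(1-\alpha_c/\alpha_\infty).$$

Also, $\rho_\alpha(T)$ increases with $T$.

If $\limsup T/T_B<1$, it follows that $\liminf\nu>\alpha_c/\alpha_\infty$. A fixed profile in (7) then gives $\limsup G<0$.

If $\liminf T/T_B>1$, or if $\alpha_\infty<\alpha_c$, then $\limsup\alpha\nu<\alpha_c$. (For $\alpha_\infty=\infty$, eventually $\nu=0$.) Hence $G=0$. By Lemma 2, this persists for $w+\varepsilon h$ when $|\varepsilon|$ is small.

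Proposition 2 and Lemma 1 now give both conclusions. ∎

For $\alpha_\infty>\alpha_c$, equation (16) gives $T_B/(\tau_c\alpha)\to\infty$. At temperatures asymptotically between $\tau_c\alpha$ and $T_B$, the same Hamiltonian is clustered with Bose statistics and uniform without it. At fixed $\alpha$, the ratio of the melting temperatures is of order $\rho/\ln\rho$ in two dimensions and $\rho^{2/3}$ in three.

In two dimensions, Theorem 2 covers $V_0\to0$. The next result covers every fixed core height. It involves the reduced pressure of the ideal Bose gas,

$$P(t)=f_t'(1)-f_t(1)=\int_0^1\frac{2\pi s}{e^{2\pi s/t}-1}\,ds<t .$$

**Theorem 3.** *Let $d=2$, fix $V_0>0$ and $t=T/\rho>0$, and let $\rho\to\infty$. Boltzmannons are clustered for $t<t_D=\tau_cV_0$ and uniform for $t>t_D$. Bosons are clustered for $t<t_B$ and uniform for $t>t_B$, where*

$$t_B=\sup\{t:V_0\kappa_t>1\}<\infty,\qquad\kappa_t=\sup_n\frac{W(n)}{I_t(n)} .$$

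*The two temperatures satisfy*

$$t_B>P(t_B)\ge t_D .\tag{17}$$

*Proof.* The statement for boltzmannons is Theorem 1 with $\alpha_\infty=\infty$.

The convex function $j_t$ has a nondegenerate minimum at $1$ and grows linearly at infinity. Hence $j_t(s)\ge c_t(\sqrt s-1)^2$, and Lemma 2 applies to $I_t$.

With $x=2\pi s/t$, we have

$$\frac{s\,f_t''(s)}t=\frac x{e^x-1},$$

which strictly decreases in $x$. Thus $I_t/t$ increases with $t$, and $t\kappa_t$ is nonincreasing. So $\kappa_t$ decreases strictly to zero. Proposition 3 and Lemmas 1 and 2 then give the Bose phase boundary.

To compare the boundaries, consider

$$y(s)=P(t)(s\ln s-s+1)-j_t(s).$$

It satisfies $y(0)=y(1)=y'(1)=0$ and $s\,y''(s)=P(t)-sf_t''(s)$. The function $sf_t''(s)$ is strictly decreasing, and its average over $[0,1]$ is $P(t)$. Hence there is an $s_0\in(0,1)$ such that $y$ is concave on $[0,s_0]$ and convex on $[s_0,\infty)$.

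Convexity gives $y\ge0$ on the second interval. Concavity then gives $y\ge0$ on the first. Therefore

$$I_t(n)\le P(t)\,I(n)\quad\text{for every profile }n,\tag{18}$$

and so $\kappa_t\ge\tau_c/P(t)$. Every $t$ with $P(t)<t_D$ thus satisfies $t\le t_B$. Since $P$ increases continuously from $0$ to $\infty$, (17) follows. ∎

For large $t$, $P(t)=t-\pi/2+O(1/t)$. The gap therefore remains open even for a very high core:

$$\liminf_{V_0\to\infty}\,(t_B-t_D)\ge\frac\pi2 .$$

## 5. Discussion and conclusions

The free energies identify the mechanism. By (6), a modulation of distinguishable particles costs at least $TI(n)$ per particle, which outweighs the interaction gain once $T>\tau_c\alpha$. For bosons with a weak core, (9) is the free energy of a flat thermal cloud plus a modulated fraction $\nu$ of the particles. To leading order the cloud carries all the entropy, so the modulation costs only kinetic energy. Melting occurs when depletion lowers $\alpha\nu$ to $\alpha_c$. This makes quantitative the picture of local condensates proposed in [2].

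The results also extend that picture in two ways. First, a phase diagram in the $(\alpha,t)$ plane cannot remain independent of density. At fixed $\alpha$ in two dimensions, the reduced melting temperature falls as $1/\ln\rho$ for bosons and as $1/\rho$ for boltzmannons. Second, the effect is not confined to the range $V_0\lesssim20$ explored in [2]. By (18), exchange lowers the cost of every density modulation, so it stabilizes clusters at any finite core height once the density is high enough.

Our statements are asymptotic in $\rho$. In two dimensions the small parameter behind (16) is only $1/\ln(\rho/\alpha)$, so that formula is not a fit to simulations at $\rho\approx10$. The order parameter does not distinguish a crystal of clusters from a hexatic or disordered arrangement. Periodicity was left open even for Gross–Pitaevskii ground states in [5], and true positional order is not expected in two dimensions at positive temperature [16]. We have not addressed superfluidity.

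## References

[1] Boninsegni M, Pollet L, Prokof'ev N and Svistunov B 2012 *Phys. Rev. Lett.* **109** 025302

[2] Cinti F, Boninsegni M and Pohl T 2014 *New J. Phys.* **16** 033038

[3] Peotta S, Spada G, Giorgini S, Pilati S and Recati A 2025 arXiv:2504.03482

[4] Cinti F, Ciardi M, Prestipino S and Pellicane G 2026 arXiv:2603.04650

[5] Lewin M and Nam P T 2023 arXiv:2310.03495

[6] Deuchert A, Seiringer R and Yngvason J 2019 *Commun. Math. Phys.* **368** 723; Deuchert A and Seiringer R 2019 arXiv:1901.11363

[7] Deuchert A, Nam P T and Napiórkowski M 2025 arXiv:2501.19396

[8] Macrì T, Maucher F, Cinti F and Pohl T 2013 *Phys. Rev. A* **87** 061602

[9] Likos C N, Mladek B M, Gottwald D and Kahl G 2007 *J. Chem. Phys.* **126** 224502

[10] Lévy-Leblond J-M 1969 *J. Math. Phys.* **10** 806; Lewin M 2015 Mean-field limit of Bose systems: rigorous results, *Proc. Int. Congress of Mathematical Physics (Santiago de Chile)*

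[11] Lieb E H and Thirring W 1976 in *Studies in Mathematical Physics* (Princeton University Press) p 269; Araki H 1990 *Lett. Math. Phys.* **19** 167

[12] Macchi O 1975 *Adv. Appl. Probab.* **7** 83

[13] Tamura H and Zagrebnov V 2009 arXiv:0909.1047

[14] Lebowitz J L and Penrose O 1966 *J. Math. Phys.* **7** 98; Lieb E H 1966 *J. Math. Phys.* **7** 1016; Gates D J and Penrose O 1969 *Commun. Math. Phys.* **15** 255

[15] Ruelle D 1969 *Statistical Mechanics: Rigorous Results* (New York: Benjamin) ch 3

[16] Mermin N D 1968 *Phys. Rev.* **176** 250
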